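\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bz}{\mathbf{z}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{An elementary proof of the validity of time-reversed Granger causality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time reversal is a common safeguard against spurious Granger causality. Its justification is a theorem of Winkler et al.\ (2016): if one variable of a bivariate autoregressive process drives the other and the residuals are uncorrelated, then reversing time cannot raise the residual variance of the driver and cannot lower that of the recipient. The second claim has so far been derived from an identity between the determinants of the forward and backward residual covariance matrices. Here we prove it, for every lag order, in three steps: discard the noise contributed by the driver, mirror the remaining scalar series in time, and discard all noise terms but the most recent one. No determinant, matrix inverse, spectral density or formula for the reversed model is needed. We also settle the case of equality by a short covariance calculation, which replaces an induction over the lag order.
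\end{abstract}

\begin{IEEEkeywords}
Granger causality, time reversal, vector autoregression, linear prediction
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{eciding} which of two time series drives the other is a basic task of signal processing. Granger causality approaches it by asking whether the past of one series improves the prediction of the other \cite{Granger,Geweke}. Sensor noise and signal mixing can produce such an improvement even where there is no interaction \cite{Nolte}. Haufe et al.\ \cite{Haufe} therefore introduced a control, in which each score is compared with its value on the recording played backwards. The resulting method, time-reversed Granger causality (TRGC), has performed well in simulations \cite{Vinck} and remains in use \cite{Alexandre}.

Winkler et al.\ \cite{Winkler} showed that TRGC points the right way for bivariate vector autoregressive (VAR) processes with one-way coupling. Their theorem consists of two inequalities. The one for the driver is easy. The one for the recipient is deduced from the equality of the determinants of the forward and backward residual covariances, which they obtain from And\v{e}l's formulas for the reversed model \cite{Andel}. A separate induction, based on the recursions between fits of successive orders (cf.\ \cite{Whittle}), treats the case of equality. The causal structure of reversed autoregressions has since been studied further in \cite{Chvostekova,Korenek,Jakubik}.

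The determinant identity also follows from classical multivariate prediction theory \cite{WienerMasani,Whittle}. Proving it that way gives the shortest earlier route to the theorem that we know, and we compare with this route in Section~\ref{sec:compare}.

The purpose of this paper is to show that the identity can be dispensed with. Both inequalities follow from the symmetry of a scalar autocovariance function. For the first, this symmetry is applied to the driver, exactly as in \cite{Winkler}. For the second, we apply it to the part of the recipient that is generated by the recipient's own noise. Splitting off this part is a standard device, due to Sims \cite{Sims} (see also \cite{CainesChan,Geweke}). To our knowledge, it has not been used to prove this theorem.

We first recall the model and the scores (Sections~\ref{sec:model} and \ref{sec:trgc}) and look at a small example (Section~\ref{sec:example}). The theorem is stated and proved in Section~\ref{sec:main}, and the case of equality is proved in the Appendix. Section~\ref{sec:discussion} discusses what the argument gives under weaker assumptions.

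\section{Theory}

All random variables are real, with mean zero and finite variance. We write $\langle\cdot\rangle$ for expectation and $C_{\bz}(h):=\langle \bz_t\bz_{t-h}^\top\rangle$ for the covariances of a stationary process. A tilde marks quantities that belong to reversed time. Sums over $k$ run from $1$ to $p$ unless limits are shown.

\subsection{The VAR model in forward and reversed time}
\label{sec:model}

Let $\bz_t=[x_t,y_t]^\top$ be a stable VAR($p$) process, that is, the stationary solution of
\begin{equation}
\bz_t=\sum_k A_k\bz_{t-k}+\epsilon_t \label{eq:var}
\end{equation}
with $\det(I-\sum_k A_k\lambda^k)\neq0$ for $|\lambda|\le1$. The residuals $\epsilon_t=[\epsilon^x_t,\epsilon^y_t]^\top$ are uncorrelated at different times. Their covariance matrix $\Sigma$ has entries $\Sigma_{xx},\Sigma_{xy},\Sigma_{yy}$. Substituting \eqref{eq:var} into itself gives the usual moving average form \cite[Sec.~2.1]{Luetkepohl}
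\begin{equation}
\bz_t=\sum_{j\ge0}\Phi_j\epsilon_{t-j},\quad
\Phi_0=I,\quad \Phi_j=\!\!\sum_{k=1}^{\min(j,p)}\!\!A_k\Phi_{j-k}, \label{eq:ma}
\end{equation}
which converges in mean square by stability. In particular, $\epsilon_t$ is uncorrelated with $\bz_s$ for $s<t$.

The \emph{time-reversed representation} of the process is
\begin{equation}
\bz_t=\sum_k \tilde A_k\bz_{t+k}+\tilde\epsilon_t, \label{eq:rev}
\end{equation}
where $\tilde\epsilon_t=[\tilde\epsilon^x_t,\tilde\epsilon^y_t]^\top$ is uncorrelated with $\bz_s$ for all $s>t$. The variances of its two entries are $\tilde\Sigma_{xx}$ and $\tilde\Sigma_{yy}$. As in \cite{Winkler}, this representation is part of the hypothesis of the theorem. We use nothing about it beyond the definition just given.

\subsection{Time reversal of a scalar series and the TRGC scores}
\label{sec:trgc}

Let $s_t$ be a scalar stationary series, and let $\beta_0,\dots,\beta_m$ be real numbers. Then
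\begin{equation}
\Var\Big(\sum_{k=0}^m\beta_k s_{t+k}\Big)=\Var\Big(\sum_{k=0}^m\beta_k s_{t-k}\Big), \label{eq:mirror}
\end{equation}
since both sides equal $\sum_{j,k=0}^m\beta_j\beta_kC_s(|j-k|)$. We call \eqref{eq:mirror} the \emph{mirror identity}.

Let $\Sigma_x$ and $\Sigma_y$ be the error variances of the best linear predictions of $x_t$ and $y_t$, each from its own past. The Granger scores \cite{Geweke} are
\[
F_{y\to x}:=\log\frac{\Sigma_x}{\Sigma_{xx}},\qquad F_{x\to y}:=\log\frac{\Sigma_y}{\Sigma_{yy}}.
\]
TRGC subtracts from each score its value in reversed time. By \eqref{eq:mirror}, $\Sigma_x$ and $\Sigma_y$ are the same in both directions of time. They therefore cancel, and the differences are
\begin{equation}
\tilde D_{y\to x}=\log\frac{\tilde\Sigma_{xx}}{\Sigma_{xx}},\qquad
\tilde D_{x\to y}=\log\frac{\tilde\Sigma_{yy}}{\Sigma_{yy}}. \label{eq:D}
\end{equation}
Difference-based TRGC reports a flow from $x_t$ to $y_t$ when
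\[
\tilde D^{(net)}_{x\to y}:=\tilde D_{x\to y}-\tilde D_{y\to x}
\]
is positive. Statements about scores presuppose that the four variances in \eqref{eq:D} are positive, so that the logarithms exist. Our statements about variances do not need this.

\subsection{A minimal example}
\label{sec:example}

Take $\Sigma=I$, $x_t=\epsilon^x_t$ and $y_t=c\,x_{t-1}+\epsilon^y_t$. The only future value correlated with $x_t$ is $y_{t+1}$, and regressing on it gives $\tilde\Sigma_{xx}=1/(1+c^2)$. No future value is correlated with $y_t$. Hence
\[
\tilde\epsilon^y_t=\epsilon^y_t+c\,\epsilon^x_{t-1},\qquad \tilde\Sigma_{yy}=1+c^2 .
\]
The reversed residual of the recipient thus has two uncorrelated parts, one from each noise source. The part made of the recipient's own noise is already as large as the forward residual. We show next that this is always so.

\subsection{Validity of TRGC for one-way coupling}
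\label{sec:main}

The assumptions of \cite{Winkler} are the following.
\begin{enumerate}[label={\upshape(A\arabic*)},leftmargin=1cm]
\item Every $A_k$ is lower triangular.
\item $\Sigma_{xy}=0$.
\item $C_{\bz}(0)$ is invertible.
\end{enumerate}
Their main theorem needs only the first two.

\begin{theorem}[{\cite[Theorem~1]{Winkler}}]
\label{thm:main}
If a stable bivariate VAR($p$) process \eqref{eq:var} with time-reversed representation \eqref{eq:rev} satisfies {\upshape(A1)} and {\upshape(A2)}, then
\[
\tilde\Sigma_{xx}\le\Sigma_{xx}\qquad\text{and}\qquad\tilde\Sigma_{yy}\ge\Sigma_{yy}.
\]
\end{theorem}

By \eqref{eq:D}, this fixes the signs of the scores.

\begin{cor}
\label{cor:signs}
Under {\upshape(A1)} and {\upshape(A2)}, we have $\tilde D_{y\to x}\le0\le\tilde D_{x\to y}$, and hence $\tilde D^{(net)}_{x\to y}\ge0$.
\end{cor}

\emph{Sketch of the proof.} For the driver, we mirror the forward predictor and obtain a backward predictor with the same error. For the recipient, we switch off the driver's noise, which can only reduce the backward error and leaves a scalar series. We then mirror the backward predictor and obtain a forward predictor, whose error is at least the newest noise term.

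We name the matrix entries as follows:
\[
A_k=\begin{bmatrix}a_k&0\\c_k&d_k\end{bmatrix},\qquad
\tilde A_k=\begin{bmatrix}\tilde a_k&\tilde b_k\\ \tilde c_k&\tilde d_k\end{bmatrix}.
\]

\begin{IEEEproof}[Proof (Part 1: $\tilde\Sigma_{xx}\le\Sigma_{xx}$, as in \cite{Winkler})]
By (A1), $\epsilon^x_t=x_t-\sum_k a_kx_{t-k}$. Its mirror image
\[
e_t:=x_t-\sum_k a_kx_{t+k}
\]
has variance $\Sigma_{xx}$ by \eqref{eq:mirror}. The difference $e_t-\tilde\epsilon^x_t$ is a linear combination of future values of $x$ and $y$, so it is uncorrelated with $\tilde\epsilon^x_t$. Therefore
\begin{equation}
\Sigma_{xx}=\tilde\Sigma_{xx}+\Var(e_t-\tilde\epsilon^x_t)\ge\tilde\Sigma_{xx}. \label{eq:part1}
\end{equation}
\end{IEEEproof}

\begin{IEEEproof}[Proof (Part 2: $\tilde\Sigma_{yy}\ge\Sigma_{yy}$)]
Let
\[
u_t:=\epsilon^y_t+\phi_1\epsilon^y_{t-1}+\phi_2\epsilon^y_{t-2}+\cdots,\qquad \phi_j:=(\Phi_j)_{22},
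\]
be the stationary series that collects the $\epsilon^y$-terms of $y_t$ in \eqref{eq:ma}. By (A1), every $\Phi_j$ is lower triangular, so $x_t$ has no $\epsilon^y$-terms. The $\epsilon^y$-terms of
\[
\tilde\epsilon^y_t=y_t-\sum_k\tilde d_ky_{t+k}-\sum_k\tilde c_kx_{t+k}
\]
therefore add up to $u_t-\sum_k\tilde d_ku_{t+k}$. The remaining terms involve only $\epsilon^x$, which by (A2) is uncorrelated with $\epsilon^y$ at all lags. Hence
\begin{align*}
\tilde\Sigma_{yy}&\ge\Var\Big(u_t-\sum_k\tilde d_ku_{t+k}\Big)\\
&\overset{\eqref{eq:mirror}}{=}\Var\Big(u_t-\sum_k\tilde d_ku_{t-k}\Big)\;\ge\;\Sigma_{yy}.
\end{align*}
The last step holds because $u_t-\sum_k\tilde d_ku_{t-k}$ equals $\epsilon^y_t$ plus a series in $\epsilon^y_{t-1},\epsilon^y_{t-2},\dots$, which is uncorrelated with $\epsilon^y_t$.
\end{IEEEproof}

\emph{Strict inequality.} Winkler et al.\ also showed that the net score vanishes only if there is no coupling \cite[Theorem~2]{Winkler}. We prove this in a slightly sharper form.

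\begin{theorem}
\label{thm:strict}
Assume {\upshape(A1)--(A3)}. If all $A_k$ are diagonal, both inequalities of Theorem~\ref{thm:main} are equalities. Otherwise, $\tilde\Sigma_{xx}<\Sigma_{xx}$. In particular,
\[
\tilde D^{(net)}_{x\to y}=0\iff A_1,\dots,A_p\text{ are diagonal}.
\]
\end{theorem}

The proof is given in the Appendix. Since $\Sigma_{xx}=\Sigma_x$ under (A1), the strict inequality says that any coupling from $x_t$ to $y_t$ produces Granger causality from $y_t$ to $x_t$ in reversed time. This agrees with the observations in \cite{Chvostekova,Jakubik}.

\section{Discussion}
\label{sec:discussion}

We have proved the guarantee of \cite{Winkler}, including its strict form, for all lag orders at once. The only tools were the moving average form \eqref{eq:ma}, the mirror identity \eqref{eq:mirror}, and the additivity of variances of uncorrelated terms.

\subsection{Comparison with the determinant argument}
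\label{sec:compare}

The argument of \cite{Winkler} first establishes $\det\Sigma=\det\tilde\Sigma$, where $\tilde\Sigma$ is the covariance matrix of $\tilde\epsilon_t$. It then combines this with Part~1 in the chain
\[
\Sigma_{xx}\Sigma_{yy}=\det\tilde\Sigma\le\tilde\Sigma_{xx}\tilde\Sigma_{yy}\le\Sigma_{xx}\tilde\Sigma_{yy}
\]
and cancels $\Sigma_{xx}$. Classical theory offers two quicker ways to the identity than the one taken there.

The first uses the block Toeplitz covariance matrix $\Gamma_m$ of $m$ consecutive observations. One checks that $\Gamma_p$ is nonsingular and identifies $\Sigma$ and $\tilde\Sigma$ with the Schur complements of the two copies of $\Gamma_p$ in $\Gamma_{p+1}$. Schur's formula then shows that both determinants equal $\det\Gamma_{p+1}/\det\Gamma_p$. The second invokes the theorem of Wiener and Masani \cite{WienerMasani}, which expresses $\log\det\Sigma$ as an integral of the log-determinant of the spectral density. Time reversal only transposes that density.

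Either way, the bound for the recipient rests on a matrix result in addition to the mirror identity, and it passes through the bound for the driver. Part~2 above needs neither. It also makes no use of the optimality of the backward predictor: $\tilde c_k$ and $\tilde d_k$ may be arbitrary numbers, and the predictor may have any finite order. The determinant identity retains its own interest, since it holds for two-way coupling as well.

\subsection{Correlated residuals}

Part~1 does not use (A2), and Part~2 shows how much can be lost without it. Suppose that $\Sigma_{xx}>0$, and write $\epsilon^y_t=(\Sigma_{xy}/\Sigma_{xx})\epsilon^x_t+\epsilon'_t$. The white noise $\epsilon'$ is uncorrelated with $\epsilon^x$ at all lags. Running Part~2 with $\epsilon'$ in place of $\epsilon^y$ gives
\[
\tilde\Sigma_{yy}\ge\Var(\epsilon'_t)=\Sigma_{yy}-\Sigma_{xy}^2/\Sigma_{xx},
\]
a bound that the determinant argument also yields. Thus (A1) alone implies $\tilde D^{(net)}_{x\to y}\ge\log(1-r^2)$, where $r$ is the correlation coefficient of the two residuals.

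\subsection{Future work}

Each part of the proof mirrors only one scalar series, so the other variable may be a vector. In a VAR process of any dimension, Part~1 therefore applies to every variable that receives no input from the others. Part~2 applies to every variable that sends no output to the others and whose residual is uncorrelated with theirs. The argument says nothing about variables that both send and receive, or about interacting signals observed in measurement noise. These questions, raised in \cite{Winkler}, are not settled here.

\appendix[Proof of Theorem~\ref{thm:strict}]

\emph{Diagonal coefficients give equality.} If all $A_k$ are diagonal, then (A1) and (A2) still hold after exchanging $x$ and $y$. Theorem~\ref{thm:main} then gives each inequality in both directions.

\emph{Equality forces diagonal coefficients.} Suppose that $\tilde\Sigma_{xx}=\Sigma_{xx}$. By \eqref{eq:part1}, $e_t=\tilde\epsilon^x_t$, so $e_t$ is uncorrelated with $\bz_s$ for all $s>t$. Put $\alpha_0:=1$ and $\alpha_k:=-a_k$, and consider
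\[
w:=\sum_{j,k=0}^p\alpha_j\alpha_k\,x_{j-k}=\sum_{j=0}^p\alpha_j\epsilon^x_j=\sum_{k=0}^p\alpha_ke_{-k}.
\]
(Up to scale, this is the classical error of interpolating $x_0$ from all other values of $x$ \cite{Kolmogorov}. We do not need that fact.)

The last expression shows that $w$ is uncorrelated with $\bz_s$ for $s>0$. The middle one shows that $w$ is uncorrelated with $\bz_s$ for $s<0$, and that
\[
\langle w\,\bz_0^\top\rangle=\langle\epsilon^x_0\bz_0^\top\rangle=[\Sigma_{xx},\Sigma_{xy}]=[\Sigma_{xx},0].
\]
So among all the $x_s$ and $y_s$, only $x_0$ can be correlated with $w$. By (A2), the middle expression is also uncorrelated with every $\epsilon^y_s$. For $1\le k\le p$, the second row of \eqref{eq:var} at time $k$ now gives
\begin{align*}
0=\langle w\,\epsilon^y_k\rangle
&=\Big\langle w\Big(y_k-\sum_{j=1}^p(c_jx_{k-j}+d_jy_{k-j})\Big)\Big\rangle\\
&=-c_k\Sigma_{xx}.
\end{align*}
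Here $\Sigma_{xx}>0$. Otherwise $x_t$, which is a series in $\epsilon^x$ alone, would vanish, contrary to (A3). Hence $c_k=0$ for every $k$, that is, all $A_k$ are diagonal.

\emph{The net score.} If all $A_k$ are diagonal, both scores in \eqref{eq:D} are zero. If not, we have just shown that $\tilde D_{y\to x}<0$, while $\tilde D_{x\to y}\ge0$ by Corollary~\ref{cor:signs}. Thus $\tilde D^{(net)}_{x\to y}>0$. \hfill$\blacksquare$

\end{document}
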